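\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Sn}{\mathbf S_n}
\newcommand{\An}{\mathbf A_n}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Three-cycles and superelliptic jacobians]
{Three-cycles and endomorphisms of superelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial of degree $n\ge5$ over a subfield of $\C$, with
Galois group $\Sn$ or $\An$. Let $q=p^r$ be a prime power that either is
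prime to $n$ or divides $n$. By a theorem of Zarhin, the jacobian of
$y^q=f(x)$ has endomorphism algebra $\prod_{s=1}^r\Q(\zeta_{p^s})$.

We give a short self-contained proof. In place of a study of the
projective representations of $\An$, it uses the fact that the matrix of
a $3$-cycle differs from the identity by a matrix of rank $2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a power $q=p^r$ with $r\ge1$, and the root of unity
$\zeta=\zeta_q=e^{2\pi\sqrt{-1}/q}$. Let $\Phi_q$ denote the $q$th
cyclotomic polynomial, and set
$$\PP_q(t)=1+t+\dots+t^{q-1}=\prod_{s=1}^r\Phi_{p^s}(t),\qquad \PP_1(t)=1.$$
For a complex abelian variety $X$, the ring of all endomorphisms is
$\End(X)$, the algebra $\End(X)\otimes\Q$ is $\End^0(X)$, and the tangent
space at the origin is $\Lie(X)$.

To a polynomial $f\in\C[x]$ of degree $n\ge5$ with distinct roots we
attach the smooth projective curve $C_{f,q}$ with affine equation
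$y^q=f(x)$. Its automorphism $(x,y)\mapsto(x,\zeta y)$ is denoted by
$\delta_q$, and so is the automorphism of the jacobian $J(C_{f,q})$
obtained by pushing divisors forward. We give a simpler proof of the
following theorem of Zarhin \cite[Theorem 1.1]{Z}.

\begin{thm}\label{main}
Let $K\subset\C$ be a field, and let $f\in K[x]$ be irreducible of degree
$n\ge5$, with Galois group $\Sn$ or $\An$ over $K$. If $p\nmid n$ or
$q\mid n$, then
$$\End^0(J(C_{f,q}))=\Q[\delta_q]\cong\Q[t]/(\PP_q(t))
\cong\prod_{s=1}^r\Q(\zeta_{p^s}).$$
\end{thm}

\begin{rem}
The case $q=p$ goes back to \cite{ZMRL,ZCamb}. The proof in \cite{Z}
takes as input the \emph{very simplicity} of the module $V$ of
Section~\ref{perm}: the only subalgebras of $\End_{\F_p}(V)$ normalized
by $\An$ are the scalars and the whole algebra. This is treated in
\cite{ZTexel} and \cite[\S4]{ZCrelle} by a case analysis that involves
the subgroups of $\mathrm{PSL}_2(\F_p)$ and the universal central
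extension of $\An$. Zarhin later found that very simplicity fails for
$\mathbf A_5$ when $p\equiv\pm1\bmod5$, and he completed the proof for
$n=5$, $p>5$ in \cite{ZCS}. Xue \cite{Xue} treated the degrees with
$p\mid n$ and $q\nmid n$, which we do not consider.
\end{rem}

\begin{rem}
We keep Zarhin's strategy, which combines the Galois action on the fixed
points of $\delta_q$ with the eigenvalue multiplicities of $\delta_q$ on
differentials. The main simplification is Theorem~\ref{normal}, where a
single $3$-cycle replaces the case analysis above, for all $n$ and $p$ at
once. We also do without the Tate modules, the structure theorem for
large centralizers, and the reduction from degree $n$ to degree $n-1$
that appear in \cite{Z}. In particular, $n=q=5$ is not a special case.

Besides basic facts on curves, abelian varieties and Kummer extensions,
we use only the simplicity of $\An$ and the textbook theory of semisimple
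algebras. Every lemma is proved here; the references attached to the
lemmas record where they come from.
\end{rem}

\begin{ex}
The quintic $x^5+20x+16$ has Galois group $\mathbf A_5$ over $\Q$. So the
jacobian of $y^q=x^5+20x+16$ has endomorphism algebra $\Q(\zeta_5)$ for
$q=5$, and $\Q(\zeta_{11})\times\Q(\zeta_{121})$ for $q=121$.
\end{ex}

\section{Permutation modules}\label{perm}

Let $B$ be a set with $n\ge5$ elements and let $G\cong\An$ be its
alternating group. It permutes the standard basis $(e_b)_{b\in B}$ of
$\F_p^B$. Let $V$ be the space of vectors with coordinate sum zero,
modulo the constant vectors that lie in it. Then
\begin{equation}\label{N}
N:=\dim V=\begin{cases}n-1&\text{if }p\nmid n,\\
n-2&\text{if }p\mid n.\end{cases}
\end{equation}
If $g$ is a $3$-cycle, then $g-1$ has rank $2$ on $\F_p^B$, and hence
rank at most $2$ on $V$.

The first lemma is classical and is due to Dickson; see
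\cite[Lemma 2.6]{ZCrelle}.

\begin{lem}\label{simple}
The $G$-module $V$ is simple, and $\End_G(V)=\F_p$.
\end{lem}

\begin{proof}
A nonzero element of $V$ is represented by a vector $v$ with
$v_a\ne v_c$ for some $a,c\in B$. Choose three further elements
$b,b',c'$ of $B$, and put $T=((a\,b'\,c')-1)((a\,b\,c)-1)$. For every
vector $w$,
$$Tw=(w_c-w_a)(e_{b'}-e_a).$$
So the submodule generated by $v$ contains $e_{b'}-e_a$, whose translates
span $V$. Thus $V$ is simple. A $G$-endomorphism of $V$ preserves the
line $TV$, so it has an eigenvalue in $\F_p$. By simplicity it is scalar.
\end{proof}

\begin{thm}\label{normal}
Let $R\subset\End_{\F_p}(V)$ be a subalgebra that contains $1$ and
satisfies $gRg^{-1}=R$ for all $g\in G$. Then $R\cong\M_d(\F_p)$ for some
$d\le N$. If $1<d<N$, then $d=2$, $N=4$ and $p$ is odd.
\end{thm}

\begin{proof}
Let $U\subset V$ be a simple $R$-submodule and put $d=\dim U$. Its
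translates $gU$ are simple $R$-submodules, and they span $V$ by
Lemma~\ref{simple}. So the radical of $R$ kills $V$, and $R$ is
semisimple. Its center is a product of at most $N<n$ finite fields. The
group $G$ is simple of order greater than $(n-1)!$, so it preserves each
of these fields. It acts trivially on each, because their automorphism
groups are cyclic. Hence the center of $R$ is $\End_G(V)=\F_p$, and
Wedderburn's theorems give $R\cong\M_d(\F_p)$.

Suppose that $1<d<N$. Since $R\ne\End_G(V)$, the action of $G$ on $R$ is
nontrivial, and hence faithful. Since $U\ne V$ and the $3$-cycles
generate $G$, there is a $3$-cycle $g$ with $gU\ne U$. Then
$U\cap gU=0$, so $g-1$ is injective on $U$. But $g-1$ has rank at most
$2$. Therefore $d=2$ and
$$(g-1)V=(g-1)U\subset W:=U\oplus gU.$$
Thus $g$ preserves the $R$-submodule $W$ and acts trivially on $V/W$.
Choose $u\in R$ with $gug^{-1}\ne u$. The nonzero element $gug^{-1}-u$ of
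the simple ring $R$ annihilates $V/W$, so $V=W$ and $N=4$. Finally, $G$
embeds in $\Aut(R)=\PGL_2(\F_p)$. As $\PGL_2(\F_2)$ has order $6$, the
prime $p$ is odd.
\end{proof}

\begin{rem}
The first paragraph of this proof is Clifford's argument, as adapted to
subalgebras in \cite[Lemma 7.4]{ZTexel} and \cite[Theorem 4.3]{ZCrelle}.
The second rests on a principle familiar in the theory of linear groups:
an element with a large eigenspace restricts tensor decompositions
(compare \cite[\S3]{LS}). We know of no earlier use of it for
Theorem~\ref{main}.
\end{rem}

\section{Abelian varieties with cyclotomic multiplication}\label{av}

In this section $X\ne0$ is a complex abelian variety with an endomorphism
$\delta$ such that $\Phi_q(\delta)=0$. Put
$$\OO=\Z[\delta]\cong\Z[\zeta],\qquad E=\Q[\delta]\cong\Q(\zeta),\qquad
\lambda=1-\delta.$$
Then $\lambda$ is an isogeny, and its kernel $X^\delta$ is a vector space
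over $\OO/\lambda\OO=\F_p$. Let $\Lambda$ be the centralizer of $\delta$
in $\End(X)$. Then $D=\Lambda\otimes\Q$ is the centralizer of $E$ in
$\End^0(X)$. For $i\in(\Z/q\Z)^*$, let $n_i$ be the dimension of the
$\zeta^{-i}$-eigenspace of $\delta$ in $\Lie(X)$.

The next two lemmas are forms of \cite[Lemmas 2.1 and 2.3]{ZCS} and of
\cite[Theorem 2.3]{ZCamb}, respectively.

\begin{lem}\label{divides}
If the image $R$ of $\Lambda$ in $\End_{\F_p}(X^\delta)$ is isomorphic to
$\M_d(\F_p)$, then $\dim_ED=d^2$ and $d$ divides every $n_i$.
\end{lem}

\begin{proof}
If $u\in\Lambda$ kills $X^\delta=\ker\lambda$, then $u\lambda^{-1}$ lies
in $\End(X)$, and hence in $\Lambda$. So $R=\Lambda/\lambda\Lambda$.
Choose a basis of the localization $\Lambda_{(\lambda)}$ over the
discrete valuation ring $\OO_{(\lambda)}$. It is an $E$-basis of $D$ and
reduces to an $\F_p$-basis of $R$, so $\dim_ED=d^2$.

A nonzero finite-dimensional algebra $A$ over a field $F$ is central
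simple if and only if the linear map
$$A\otimes_FA\to\End_F(A),\qquad a\otimes b\mapsto(z\mapsto azb),$$
is bijective. In our bases, the determinant of this map for $D$ reduces
to the one for $R$, which is nonzero. So $D$ is central simple over $E$.
Extending scalars along $E\to\C$, $\delta\mapsto\zeta^{-i}$, makes the
$\zeta^{-i}$-eigenspace a module over $D\otimes_E\C\cong\M_d(\C)$. Hence
$d\mid n_i$.
\end{proof}

\begin{lem}\label{center}
Suppose that $D=E$, and that $m=1$ is the only element of $(\Z/q\Z)^*$
with $n_{mi}=n_i$ for all $i$. Then $\End^0(X)=E$.
\end{lem}

\begin{proof}
The center $F$ of the semisimple algebra $\End^0(X)$ lies in $D=E$. So
$F$ is a field, and $\End^0(X)$ is central simple over $F$. By the
Skolem--Noether theorem, any element $\delta\mapsto\delta^m$ of
$\Gal(E/F)$ is induced by conjugation in $\End^0(X)$. Then $\delta$ and
$\delta^m$ are conjugate operators on $\Lie(X)$, so $n_{mi}=n_i$ for all
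$i$, and $m=1$. Thus $E=F$ is central, and $\End^0(X)=D=E$.
\end{proof}

\section{Cyclic covers and their jacobians}\label{covers}

From now on $K$, $f$, $n$ and $q$ are as in Theorem~\ref{main}. We
abbreviate $C=C_{f,q}$, $J=J(C)$ and $\delta=\delta_q$. We use the
notation of Section~\ref{perm} with $B$ the set of roots of $f$. The map
$x\colon C\to\mathbf P^1$ is unramified outside $B\cup\{\infty\}$, and is
totally ramified at each point $P_\alpha=(\alpha,0)$, $\alpha\in B$.

We begin with a standard computation; see \cite{Koo} and
\cite[\S2]{Xue}.

\begin{lem}\label{diff}
For $0\le i<q$, the multiplicity of $\zeta^{-i}$ as an eigenvalue of
$\delta$ on $\Lie(J)$ is the number of integers $j$ with $0<j<ni/q$.
\end{lem}

\begin{proof}
The action of $\delta$ on $\Lie(J)$ is the transpose of $\delta^*$ on the
holomorphic differentials of $C$. A nonzero rational differential with
eigenvalue $\zeta^{-i}$ has the form $\omega=h(x)\,dx/y^i$ with
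$h\in\C(x)$. Its order at $P_\alpha$ is
$q\operatorname{ord}_\alpha(h)+q-1-i$, and $dx/y^i$ has order $0$ at all
other finite points. So $\omega$ has no finite pole exactly when $h$ is a
polynomial. At a point above $\infty$ with ramification index $e$, its
order is the integer $e(ni/q-\deg h-1)-1$. This is nonnegative exactly
when $\deg h+1<ni/q$.
\end{proof}

As in \cite{Z}, we consider the abelian subvariety
$$X=J^{(f,q)}:=\PP_{q/p}(\delta)(J).$$
Its tangent space is $\PP_{q/p}(\delta)\Lie(J)$. Since $1$ is not an
eigenvalue of $\delta$, this is the sum of the eigenspaces that belong to
primitive $q$th roots of unity. So $\Phi_q(\delta)=0$ on $X$. Represent
$(\Z/q\Z)^*$ by $I=\{i: 0<i<q,\ p\nmid i\}$. The multiplicities on
$\Lie(X)$ then satisfy
\begin{equation}\label{mult}
n_i=\lceil ni/q\rceil-1,\qquad n_i+n_{q-i}=N\qquad(i\in I).
\end{equation}
The second formula follows from the first and \eqref{N}, because $ni/q$
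is an integer when $q\mid n$ and is not one when $p\nmid n$. Summing over
$I$ gives $2\dim X=N\varphi(q)$. In particular $X\ne0$, and
Section~\ref{av} applies to it.

Part (iii) of the next lemma shortens the argument of
\cite[Corollary 2.3]{Z}.

\begin{lem}\label{numbers}
The multiplicities \eqref{mult} have the following properties.
\begin{enumerate}
\item[(i)] We have $0<n_i<N$ for some $i\in I$.
\item[(ii)] If $p$ is odd and $n\le2q$, then $n_i=1$ for some $i\in I$.
\item[(iii)] If $m\in I$ and $n_{mi}=n_i$ for all $i\in I$, with indices
read modulo $q$, then $m=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=q/n<q/4$, so that $n_i=\lceil i/\tau\rceil-1$. Thus $n_i=0$
exactly when $i\le\tau$.

(i) The integer $i=\max(1,\lfloor(q-1)/2\rfloor)$ lies in $I$, and
$q/4\le i\le q/2$. So $n_i$ and $n_{q-i}=N-n_i$ are both positive.

(ii) Since $2\tau\ge1$, some $i=2^k$ with $k\ge0$ satisfies
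$\tau<i\le2\tau$. Then $i\in I$ and $n_i=1$.

(iii) Suppose that $m>1$. From $n_m=n_1$ we get $m-1<\tau$. Hence
$n_1=0$, so $n_m=0$ and $m\le\tau$. Let $c$ be the least positive integer
prime to $p$ with $mc>\tau$. The largest power of $m$ not exceeding
$\tau$ has both of these properties, so $c\le\tau$ and $n_c=0$. Of two
consecutive integers at least one is prime to $p$, so $c\le\tau/m+2$ and
$$\tau<mc\le\tau+2m\le3\tau<q.$$
Thus $n_{mc}>0=n_c$, a contradiction.
\end{proof}

The group $\Gamma=\Aut(\C/K(\zeta))$ permutes $B$, so it acts on $V$. It
also acts on $X(\C)$ and on $X^\delta$, since $J$ and $\delta$ are
defined over $K(\zeta)$. The following description of $X^\delta$ is due
to Poonen and Schaefer for $q=p$ \cite{PS,Sch}, and to Zarhin for prime
powers \cite[Lemma 4.11]{Z}.

\begin{lem}\label{fixed}
The $\Gamma$-modules $V$ and $X^\delta$ are isomorphic.
\end{lem}

\begin{proof}
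For $a\in\Z^B$ with coordinate sum zero, let $z_a\in J$ be the class of
$\sum a_\alpha P_\alpha$. It is fixed by $\delta$, so
$$\psi(a):=(q/p)z_a=\PP_{q/p}(\delta)z_a\in X^\delta.$$
The function $h_a=\prod(x-\alpha)^{a_\alpha}$ has divisor
$q\sum a_\alpha P_\alpha$. Hence $\psi(a)=0$ if and only if $h_a$ is a
$p$th power in $\C(C)$. The cyclic extension $\C(C)/\C(x)$ has just one
subextension of degree $p$, namely $\C(x,\sqrt[p]{f})$. By Kummer theory,
$\psi(a)=0$ therefore means that $h_a\in f^j\,\C(x)^{*p}$ for some $j$,
that is, that $a$ is constant modulo $p$. So $\psi$ induces a
$\Gamma$-equivariant injection $V\to X^\delta$.

The order of $X^\delta$ is the determinant of $1-\delta$ on the
$\Q$-vector space $H_1(X,\Q)$. This space has dimension
$2\dim X/\varphi(q)=N$ over $E$, so the determinant is
$\Phi_q(1)^N=p^N=\#V$.
\end{proof}

\section{Endomorphism algebras of the jacobians}

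\begin{thm}\label{new}
Under the hypotheses of Theorem~\ref{main}, the algebra
$\End^0(J^{(f,q)})$ is generated by $\delta_q$ and is isomorphic to
$\Q(\zeta_q)$. In particular, $J^{(f,q)}$ is simple.
\end{thm}

\begin{proof}
Since $K(\zeta)/K$ is abelian, the Galois group of $f$ over $K(\zeta)$
still contains the perfect group $G$. Automorphisms of the splitting
field extend to $\C$, so every element of $G$ is induced by an element of
$\Gamma$. For $\sigma\in\Gamma$ and $u\in\Lambda$, the conjugate
endomorphism $\sigma u\sigma^{-1}$ again lies in $\Lambda$. So if we
identify $X^\delta$ with $V$ by Lemma~\ref{fixed}, the image $R$ of
$\Lambda$ in $\End_{\F_p}(V)$ is normalized by $G$.

By Theorem~\ref{normal}, $R\cong\M_d(\F_p)$, and by Lemma~\ref{divides},
$d$ divides every $n_i$. Lemma~\ref{numbers}(i) gives $d<N$. If $d>1$,
then Theorem~\ref{normal} shows that $N=4$ and $p$ is odd. Then
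$n\le6\le2q$, so some $n_i$ equals $1$ by Lemma~\ref{numbers}(ii), which
contradicts $d\mid n_i$. Therefore $d=1$, and $D=E$ by
Lemma~\ref{divides}. Lemmas \ref{center} and \ref{numbers}(iii) now give
$\End^0(X)=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le s\le r$, the covering $C\to C_{f,p^s}$,
$(x,y)\mapsto(x,y^{q/p^s})$, and the endomorphism
$\PP_{p^{s-1}}(\delta_{p^s})$ give surjections
$$J\to J(C_{f,p^s})\to J^{(f,p^s)}.$$
Their composite $\rho_s$ satisfies $\rho_s\delta_q=\delta_{p^s}\rho_s$.
Write $\Lie(J)=\bigoplus_{s=1}^rL_s$, where $L_s$ is the sum of the
eigenspaces whose eigenvalues have order $p^s$. The differential of
$\rho_s$ kills $L_{s'}$ for $s'\ne s$, so it maps $L_s$ onto
$\Lie(J^{(f,p^s)})$. These two spaces have the same dimension, because
the count in Lemma~\ref{diff} depends only on $n$ and the fraction $i/q$.
Hence
$$(\rho_1,\dots,\rho_r)\colon J\to\prod_{s=1}^rJ^{(f,p^s)}$$
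is an isogeny.

The hypotheses of Theorem~\ref{main} hold with any $p^s$ in place of $q$.
By Theorem~\ref{new}, the factors are simple, with endomorphism fields
$\Q(\zeta_{p^s})$. These fields have distinct degrees, so no two factors
are isogenous. Therefore $\End^0(J)\cong\prod_{s=1}^r\Q(\zeta_{p^s})$,
with $\delta_q$ corresponding to $(\zeta_{p^s})_s$. The Chinese remainder
theorem identifies this product with $\Q[t]/(\PP_q(t))$, and $\delta_q$
with its generator $t$.
\end{proof}

\end{document}
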